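# THE OPTIMAL RATE FROM OBTUSE RANDOM WALKS TO $n$-DIMENSIONAL NOISES

Claude

*Autonomous unpublished manuscript*

## Abstract

Attal and Pautrat proved that a rescaled obtuse random walk in $\mathbb R^n$ converges in law, at almost every time, to a normal martingale, provided its rescaled 3-tensor converges. We remove this hypothesis and find the exact order of the uniform error, in both the number $N$ of steps and the dimension $n$. Every obtuse random walk $W$ can be coupled with an explicit normal martingale $Z$ so that $\mathbb E\max_{k\le N}|W_k-Z_k|^4\le Cn^2N$ for all $N$, with $C$ absolute. The resulting tail bound is optimal at every level, even against arbitrary Lévy processes. At a fixed time we also determine the optimal quadratic Wasserstein error, for all $n$ and $N$.

## I. Introduction

Obtuse random variables are the centered and normalized random variables of $\mathbb R^n$ with the smallest possible number of values, namely $n+1$ (see [A-E]). Their random walks are the classical processes carried by a chain of $(n+1)$-level atoms. In continuous time their counterparts are the normal martingales which solve a structure equation with constant coefficients. We call these martingales *noises*. In a suitable orthonormal basis, their coordinates are independent Brownian motions and compensated Poisson processes.

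Consider an obtuse random walk $W$ whose 3-tensor $T_h$ depends on a time step $h$, and suppose that $\sqrt h\,T_h$ converges. The main theorem of Attal and Pautrat ([A-P], Theorem 14) says that $\sqrt h\,W_{[t/h]}$ converges in law to the value at time $t$ of a noise, for almost every $t$. Convergence in law of the processes is due to Taviot [Tav], and was extended to $\mathbb C^n$ by Attal, Deschamps and Pellegrini [ADP]. These theorems give no rate.

The quantitative results we know for trajectories treat the diffusive and Poisson regimes separately. Gaussian couplings go back to [KMT] and [Sak]. Recently Fang, Su, Wang and Wang [FSW] obtained one in any dimension, with an $L^4$ error of order $N^{1/4}\log N$. Its constant involves fourth moments of the step, which blow up when one of the probabilities tends to 0. The Poisson couplings of Borisov [Bor] and of Ruzankin and Borisov [R-B] are designed for events of probability $O(N^{-1/2})$. The classical model for an estimate valid across both regimes is Prokhorov's theorem [Pro] on the binomial law, which concerns one time and one dimension.

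In this article we attach an explicit noise $Z^X$ to every obtuse random variable $X$, and we couple it with the walk so that
$$\mathbb E\max_{k\le N}|W_k-Z^X_k|^4\le Cn^2N .$$
No hypothesis is made on $X$, and there is no logarithmic factor. Together with a lower bound, this gives
$$\sup_X\ \inf\ \mathbb P\Big(\max_{k\le N}|W_k-Z_k|>x\Big)\asymp\min\Big(1,\frac{n^2N}{x^4}\Big)$$
for all $n,N\ge1$ and $x>0$. The infimum is over all noises $Z$ and all couplings. Its order is unchanged if all Lévy processes are allowed.

With $h=1/N$, the optimal uniform error for the rescaled trajectories is thus $(n^2h)^{1/4}$. At the fixed time $t=1$, we show that the optimal uniform Wasserstein error has order
$$h^{3/8}\quad\text{if } n=1,\qquad\qquad \min\big((n^2h)^{1/3},(n^2h)^{1/4}\big)\quad\text{if } n\ge2 .$$
In particular, obtuse random walks are uniformly close to noises if and only if $n^2h\to0$.

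Section two defines the noise $Z^X$, and section three sets up the couplings. Section four treats trajectories and section five treats a fixed time. In section six we deduce a quantitative form of the theorem of Attal and Pautrat, together with its converse. Section seven gives examples in dimension 2.

## II. The noise of an obtuse random walk

The letters $C,c$ denote positive absolute constants which may change from line to line. Subscripts indicate dependence on a parameter, and $A\asymp B$ means $cB\le A\le CB$. We write $|\cdot|$ for the Euclidean norm of vectors, $\|\cdot\|$ for that of tensors, and $\|\cdot\|_m$ for the $L^m$ norm.

Let $X$ be obtuse in $\mathbb R^n$, with values $v_1,\dots,v_{n+1}$ and probabilities $0<p_1\le\dots\le p_{n+1}$. We write $X=v_J$. All such probability vectors occur, and ([A-P], Proposition 1)
$$\langle v_i,v_j\rangle=\delta_{ij}/p_i-1.\tag{1}$$
The 3-tensor of $X$ is $T=\mathbb E[X^{\otimes3}]$. The walk is $W_k=v_{J_1}+\dots+v_{J_k}$, where the $J_k$ are independent copies of $J$.

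Let $P$ be a standard Poisson process. Put $Y^a_t=a\,(P(t/a^2)-t/a^2)$ for $a\neq0$, and let $Y^0$ be a Brownian motion. A *noise* is a process $Z=\sum_jY^{a_j}f_j$, where $(f_j)$ is an orthonormal basis and the $n$ coordinates are independent. Its tensor is $S=\sum_ja_jf_j^{\otimes3}$, so that $\mathbb E[Z_t^{\otimes3}]=tS$. By [A-E] (see [A-P], Theorem 9 and Proposition 12), these tensors are exactly the doubly symmetric ones, and $Z$ is the unique solution in law of
$$[Z^i,Z^j]_t=\delta_{ij}t+\sum_kS^{ij}_kZ^k_t .$$
The rescaled process $\sqrt h\,Z_{t/h}$ is the noise with tensor $\sqrt h\,S$.

Let $e_1,\dots,e_n$ be the Gram–Schmidt orthonormalization of $v_1,\dots,v_n$, in this order. With independent standard Poisson processes $P_i$, we define
$$Z^X_t=\sum_{i=1}^n\frac{P_i(p_it)-p_it}{\sqrt{p_i}}\;e_i .$$
This is the noise with tensor $S^X=\sum_ip_i^{-1/2}e_i^{\otimes3}$.

For $i\le n$ put
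$$r_i=p_i+\dots+p_{n+1},\qquad s_i=p_1+\dots+p_i,\qquad \alpha_i=p_i/r_i .$$
The ordering of the $p_i$ and the identity $s_i-\alpha_i=(1-r_i)(1-\alpha_i)$ give
$$\alpha_i\le\frac1{n+2-i}\le\frac12,\qquad r_i\ge\frac{n+2-i}{n+1}\ge\frac1n,\qquad \max(\alpha_i,1-r_i)\le s_i\le np_i .\tag{2}$$
In particular
$$\sum_{i=1}^nr_i^{-1/2}\le4n.\tag{3}$$

**Proposition 1.** – *We have*
$$\langle e_i,X\rangle=\frac{\mathbf 1_{J=i}-\alpha_i\mathbf 1_{J\ge i}}{\sqrt{p_i(1-\alpha_i)}},\qquad\qquad\|T-S^X\|\le C_n .$$

**Proof**

Call $X^i$ the right-hand side of the first formula. It is centered with variance 1. It is constant on $\{J>i\}$, which carries $X^j$ for $j>i$. Hence the $X^i$ are orthonormal.

The map $y\mapsto\langle y,X\rangle$ is an isometry from $\mathbb R^n$ onto the centered functions of $J$. By (1) it sends $v_i$ to $\mathbf 1_{J=i}/p_i-1$. The first $i$ of these functions span the centered functions of $\min(J,i+1)$, as do $X^1,\dots,X^i$. Since $\mathbb E[X^i\langle v_i,X\rangle]>0$, the first formula follows.

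For $i\le j\le k$, the moment $\mathbb E[X^iX^jX^k]$ vanishes if $j<k$. It equals $-\alpha_i/\sqrt{p_i(1-\alpha_i)}$ if $i<j=k$, and $(1-2\alpha_i)/\sqrt{p_i(1-\alpha_i)}$ if $i=j=k$. The corresponding coefficient of $T-S^X$ is therefore at most $C\alpha_i/\sqrt{p_i}\le C\sqrt n$ in absolute value. ∎

## III. Coupling one coordinate at a time

We use three known inequalities. In the last two, $\eta_1,\dots,\eta_N$ are independent centered real random variables.

**(R)** (Rosenthal's inequality; [Bur], [LLP].) For $m\ge2$ and a square integrable martingale $M$ starting at 0, in discrete or continuous time,
$$\mathbb E\sup|M|^m\le C_m\Big(\mathbb E\langle M\rangle_\infty^{m/2}+\mathbb E\sum|\Delta M|^m\Big).$$

**(S)** (Sakhanenko [Sak].) For $m>2$, the $\eta_k$ can be coupled with independent centered Gaussian variables $g_k$ of the same variances so that
$$\mathbb E\max_k\Big|\sum_{l\le k}(\eta_l-g_l)\Big|^m\le C_m\sum_k\mathbb E|\eta_k|^m .$$

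**(G)** (Rio [Rio].) The sum $\sum\eta_k$ can be coupled with a centered Gaussian variable of the same variance, with mean square error at most $C\sum\mathbb E\eta_k^4\big/\sum\mathbb E\eta_k^2$.

Fix $N$. We build $(J_k)_{k\le N}$ and $P_1,\dots,P_n$ in $n$ stages, in the manner of the Knothe–Rosenblatt coupling. Let $\mathcal G_i$ be the σ-field generated by the first $i$ stages. At the beginning of stage $i$ we know the variables $\min(J_k,i)$. Hence we know $\chi_k=\mathbf 1_{J_k\ge i}$, and these are independent Bernoulli variables with parameter $r_i$.

A *rule* for stage $i$ is a joint law, given $(\chi_k)$, for the variables $\xi_k=\mathbf 1_{J_k=i}$ and the process $P_i$. We require that under this law the $\xi_k$ be independent Bernoulli variables with parameters $\alpha_i\chi_k$, and that $P_i$ be a standard Poisson process. Each stage uses fresh randomness. Whatever the rules, the $J_k$ are independent copies of $J$. The $P_i$ are independent, because $P_i$ is independent of $\mathcal G_{i-1}$. Thus any choice of rules couples $W$ with $Z^X$.

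When working at stage $i$ we drop the index $i$, and we write $\mathbb E'$ for the expectation given $\mathcal G_{i-1}$. The two coordinates to be compared are
$$w_k=\frac{\sum_{l\le k}(\xi_l-\alpha\chi_l)}{\sqrt{p(1-\alpha)}},\qquad z(t)=\frac{P(pt)-pt}{\sqrt p}.$$
We also put $\rho=\sqrt{Ns/r}$.

Our first rule, the *clock rule*, is a Poisson analogue of the Skorokhod embedding. Take $P$ independent of $\mathcal G_{i-1}$. Put $\gamma=-\log(1-\alpha)\le\sqrt2\,\alpha$ and $\Lambda_0=0$. If $\chi_k=0$, let $\Lambda_k=\Lambda_{k-1}$. If $\chi_k=1$, let $\Lambda_k$ be the minimum of $\Lambda_{k-1}+\gamma$ and the first jump time of $P$ after $\Lambda_{k-1}$. Set
$$\xi_k=P(\Lambda_k)-P(\Lambda_{k-1}),\qquad \sigma_k=\Lambda_k/p .$$
By the strong Markov property this is a rule.

The $\sigma_k$ are bounded stopping times for the filtration of $z$ enlarged by $\mathcal G_{i-1}$. For two such stopping times and $m\ge1$, optional stopping and (R) give
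$$\begin{aligned}\mathbb E'|z(\sigma)-z(\sigma')|^2&=\mathbb E'|\sigma-\sigma'|,\\ \mathbb E'|z(\sigma)-z(\sigma')|^{2m}&\le C_m\,\mathbb E'\big[|\sigma-\sigma'|^m+p^{1-m}|\sigma-\sigma'|\big].\end{aligned}\tag{4}$$

**Lemma 2.** – *Under the clock rule the following hold.*

*i) The process $\sigma_k-k$ is a centered random walk. Its steps are bounded by $2/r$ and have variance at most $3s/r$.*

*ii) We have $w_k=z(\sigma_k)+d_1+\dots+d_k$, where the pairs $(\chi_k,d_k)$ are i.i.d. and*
$$\mathbb E'd_k=0,\qquad\mathbb E d_k^2\le C\alpha^2,\qquad d_k^2\le C/r .$$

**Proof**

The triples $(\chi_k,\xi_k,\Lambda_k-\Lambda_{k-1})$ are independent copies of $(\chi,\chi\mathbf 1_{E\le\gamma},\chi\zeta)$. Here $E$ is a standard exponential variable independent of $\chi$, and $\zeta=\min(E,\gamma)$. We have $\mathbb E\zeta=\alpha$, $|\zeta-\alpha|\le\alpha$ and $\operatorname{Var}\zeta\le\mathbb E(\gamma-\zeta)^2\le2\alpha^3$. So $\chi\zeta$ has mean $p$, and variance at most $r\alpha^2(2\alpha+1-r)\le3p^2s/r$. This proves i).

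Since $\xi_1+\dots+\xi_k=P(\Lambda_k)$, the decomposition in ii) holds with
$$d_k=(1-\sqrt{1-\alpha})(w_k-w_{k-1})+p^{-1/2}(\Lambda_k-\Lambda_{k-1}-\alpha\chi_k).$$
Each of the two terms is conditionally centered, has variance at most $2\alpha^2$, and is bounded by $\alpha/\sqrt p\le r^{-1/2}$. ∎

For large $\alpha$ we go through Gaussian walks instead. We shall use that a binomial variable $x$ with mean $y$ satisfies
$$\mathbb E(\sqrt x-\sqrt y)^4\le C.\tag{5}$$
To see this, bound the integrand by $(x-y)^4/y^2$ if $y\ge1$, and by $(x+y)^2$ otherwise.

**Lemma 3.** – *If $\alpha>N^{-1/4}$, there is a rule such that $\big\|\max_{k\le N}|w_k-z(k)|\big\|_4^2\le CN^{2/5}/r$.*

**Proof**

We work given $(\chi_k)$. The sequences $\sqrt r\,w_k$ and $\sqrt r\,z(k)$ have independent centered increments, with variances $\chi_k$ and $r$ respectively. The moments of order 16 of these increments are at most $C\alpha^{-8}\le CN^2$. By (S), the two sequences can be coupled with Gaussian walks $G$ and $G'$ having the same variances, with maximal errors at most $CN^{3/16}$ in $L^{16}$. It remains to couple $G$ with $G'$ and to glue the three couplings.

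Cut $\{1,\dots,N\}$ into at most $CN^{1/3}$ consecutive blocks, of lengths $L_\beta\le N^{2/3}$. Let $x_\beta(j)$ be the sum of the first $j$ variables $\chi_k$ in block $\beta$, and let $x_\beta=x_\beta(L_\beta)$. Take independent Brownian motions $\omega_\beta$. During the first $j$ steps of block $\beta$, let $G$ and $G'$ increase respectively by
$$\sqrt{x_\beta}\;\omega_\beta\big(x_\beta(j)/x_\beta\big)\qquad\text{and}\qquad\sqrt{rL_\beta}\;\omega_\beta(j/L_\beta),$$
the first expression being 0 if $x_\beta=0$. Both walks have the required laws. Each $G_k-G'_k$ is centered Gaussian, with variance at most
$$\Sigma=2\sum_\beta\big(\sqrt{x_\beta}-\sqrt{rL_\beta}\big)^2+2\max_{\beta,j}\big|x_\beta(j)-jx_\beta/L_\beta\big| .$$
Hence $\mathbb E'\max_k|G_k-G'_k|^4\le C\Sigma^2\log^2N$. By (5) and Hoeffding's inequality, $\|\Sigma\|_2\le CN^{1/3}\sqrt{\log N}$. Since $N^{3/8}+N^{1/3}\log^{3/2}N\le CN^{2/5}$, the lemma follows. ∎

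## IV. Approximation of the trajectories

**Theorem 4.** – *There is an absolute constant $C$ with the following property. For every $n$ and every obtuse random variable $X$ in $\mathbb R^n$, the walk $W$ and the noise $Z^X$ can be coupled so that, for all $N\ge1$,*
$$\mathbb E\max_{k\le N}|W_k-Z^X_k|^4\le Cn^2N .$$

**Proof**

It is enough to construct a coupling for each fixed $N\ge8$. Indeed, we can then use independent couplings of the increments on consecutive time intervals of lengths $8,16,32,\dots$, and the $L^4$ errors add up geometrically. So we fix $N\geq 8$, and we must show that
$$\Big\|\max_{k\le N}\sum_i|w^i_k-z^i(k)|^2\Big\|_2\le Cn\sqrt N.\tag{6}$$

*Admissible terms.* Call a nonnegative $\mathcal G_i$-measurable variable $H$ *admissible* if
$$\|\mathbb E'H\|_2\le C\sqrt{N/r}\qquad\text{and}\qquad\mathbb EH^2\le CnN/\sqrt r .$$
Suppose that $H_i$ is admissible for each $i$. The variables $H_i-\mathbb E[H_i|\mathcal G_{i-1}]$ are orthogonal, so (3) gives
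$$\Big\|\sum_iH_i\Big\|_2\le\sum_i\big\|\mathbb E[H_i|\mathcal G_{i-1}]\big\|_2+\Big(\sum_i\mathbb EH_i^2\Big)^{1/2}\le Cn\sqrt N .$$
We may therefore discard a bounded number of admissible terms at each stage.

Here is a sufficient condition. Suppose that the pairs $(\chi_k,d_k)$ produced by a rule are i.i.d., that $\mathbb E'd_k=0$, and that
$$\mathbb Ed_k^2\le CN^{-1/2},\qquad\|\mathbb E'd_k^2\|_2\le Cr^{-1/2},\qquad\mathbb Ed_k^4\le Cn.\tag{7}$$
Then $H=\max_k|d_1+\dots+d_k|^2$ is admissible. Indeed, Doob's inequality bounds $\mathbb E'H$ by $4\sum_k\mathbb E'd_k^2$. This is a sum of i.i.d. terms, with $L^2$ norm at most $4N\mathbb Ed_1^2+4\sqrt N\|\mathbb E'd_1^2\|_2$. Moreover (R) gives $\mathbb EH^2\le C(N\mathbb Ed_1^2)^2+CN\mathbb Ed_1^4\le CnN$.

By Lemma 2, the $d_k$ of the clock rule satisfy $\mathbb Ed_k^4\le C/r$. They thus satisfy (7) when $\alpha\le N^{-1/4}$. In that case only $z(\sigma_k)-z(k)$ remains to be estimated.

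Since $\alpha_i\le s_i$, the indices split into four classes:
$$\begin{aligned}I_1&=\{s_i\le N^{-1/2}\},& I_2&=\{N^{-1/2}<s_i\le N^{-2/5}\},\\ I_3&=\{s_i>N^{-2/5},\ \alpha_i\le N^{-1/4}\},\qquad& I_4&=\{\alpha_i>N^{-1/4}\}.\end{aligned}$$
On $I_1\cup I_2$ we have $r\ge1/2$. We prove (6) for each class separately.

*The class $I_1$.* We use the classical step-by-step Poisson coupling (see [Ser]). Take $P$ independent of $\mathcal G_{i-1}$ and let $\nu_k=P(pk)-P(p(k-1))$. As $1-e^{-p}\le\alpha$, independent randomization gives Bernoulli variables $\xi'_k\ge\mathbf 1_{\nu_k\ge1}$ with parameter $\alpha$. Put $\xi_k=\chi_k\xi'_k$.

We have $\alpha-p=\alpha(1-r)\le2ps$. Hence, for $m=2,4$,
$$\mathbb E|\xi'_k-\nu_k|^m\le C(\alpha-p+p^2)\le Cps .$$
The increments $d_k$ of $w_k-z(k)$ are given by
$$\sqrt p\,d_k=\chi_k(\xi'_k-\nu_k-\alpha+p)-(1-\chi_k)(\nu_k-p)+\big((1-\alpha)^{-1/2}-1\big)\chi_k(\xi'_k-\alpha).$$
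Thus $\mathbb E'|\sqrt p\,d_k|^m\le Cp(s+1-\chi_k)$ for $m=2,4$. By (2) we get $\mathbb Ed_k^2\le Cs$, $\mathbb E'd_k^2\le C$ and $\mathbb Ed_k^4\le Cs/p\le Cn$. So (7) holds, and the whole error is admissible.

*The class $I_2$.* We use the clock rule. Here $1/p\le n/s\le n\sqrt N$. Put $\ell=N^{7/20}$, and let $\sigma_k^*$ be the point of the window $[(k-\ell)^+,k+\ell]$ nearest to $\sigma_k$. It is a stopping time. By Lemma 2 and (R), $\|\sigma_k-k\|_{100}\le CN^{3/10}$. Therefore
$$\mathbb E|\sigma_k-\sigma_k^*|^2\le\ell^{-98}\,\mathbb E|\sigma_k-k|^{100}\le CN^{-4}.$$
By (4), the variable $H=\sum_k|z(\sigma_k)-z(\sigma^*_k)|^2$ satisfies $\|\mathbb E'H\|_2\le C$ and $\mathbb EH^2\le C/p$. It is admissible.

Let $K_k$ be the total number of jumps of the $z^i$, $i\in I_2$, in the $k$-th window. As $\sum_{I_2}p_i\le N^{-2/5}$, it is a Poisson variable with mean at most $2N^{-1/20}$. Now $\sqrt p\,|z(\sigma_k^*)-z(k)|$ is at most $p\ell$ plus the number of jumps of $z$ in the window. Hence
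$$\sum_{i\in I_2}|z^i(\sigma^{*}_k)-z^i(k)|^2\le n\sqrt N\,(K_k+1)^2 .$$
For $j\ge20$ we have $\mathbb P(\max_kK_k\ge j)\le N(2N^{-1/20})^j/j!\le2^j/j!$. So $\|\max_kK_k\|_4\le C$, which settles this class.

*The class $I_3$.* We use the clock rule again, with a concentration argument in the index $i$. Put $u=nN^{2/5}$ and $b=nN^{9/20}$. By (2), $1/r\le1/p\le u$ and $\rho^2\le Nn\alpha\le u^2$. Lemma 2 and (R) then give $\mathbb E|\sigma_k-k|^j\le C_j\rho^2u^{j-2}$ for $j\ge2$. With $F_k=|z(\sigma_k)-z(k)|^2$, we deduce from (4) that
$$\|\mathbb E'F_k^m\|_2\le C_m\,\rho\,u^{m-1}\qquad(m\ge1).$$
We have $F_k\le\min(F_k,b)+H$, where $H=b^{-20}\sum_kF_k^{21}$. Since $(u/b)^{20}=1/N$, the cases $m=21$ and $m=42$ give $\|\mathbb E'H\|_2\le C\rho$ and $\mathbb EH^2\le C\rho u$. So $H$ is admissible.

Let $\mu_i=\max_k\mathbb E'|\sigma_k-k|$. It is $\mathcal G_{i-1}$-measurable, and $\|\mu_i\|_2\le C\sqrt{N/r_i}$ by Doob's inequality. From (4) and the inequality $e^y\le1+2y$ on $[0,1]$, we get
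$$\mathbb E'\exp\big((\min(F_k,b)-2\mu_i)/b\big)\le1 .$$
Apply this successively to the indices of $I_3$, then take a union bound over $k$. For $y\geq 0$ we obtain
$$\mathbb P\Big(\max_k\sum_{I_3}\min(F^i_k,b)>2\sum_{I_3}\mu_i+b(\log N+y)\Big)\le e^{-y}.$$
By (3), this maximum has $L^2$ norm at most $Cn\sqrt N+Cb\log N\le Cn\sqrt N$.

*The class $I_4$.* We use Lemma 3. By (2), these indices satisfy $n+2-i<N^{1/4}$, so $\sum_{I_4}1/r_i\le Cn\log N$. Their contribution to (6) is at most $CnN^{2/5}\log N\le Cn\sqrt N$. ∎

Markov's inequality now gives
$$\mathbb P\Big(\max_{k\le N}|W_k-Z^X_k|>x\Big)\le\min(1,Cn^2N/x^4).$$
No other Lévy process does better uniformly in $X$. The obstruction is the occurrence of two jumps in one time step, which is used in [Bor] and [R-B] for the accompanying Poisson process.

**Theorem 5.** – *For all $n,N\ge1$ and $x>0$ there is an obtuse random variable in $\mathbb R^n$ such that, for every Lévy process $Z$ and every coupling,*
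$$\mathbb P\Big(\max_{k\le N}|W_k-Z_k|>x\Big)\ge c\min(1,n^2N/x^4).$$

**Proof**

Take $p_1=\dots=p_n=q/n$, with
$$q=\min\Big(\frac1{10\sqrt N},\frac n{(50x)^2}\Big).$$
Let $\delta$ be the probability in the statement. We assume that $\delta<Nq^2/400$ and derive a contradiction.

Put $u_i=v_i-v_{n+1}$ and $U=\{u_1,\dots,u_n\}$. By (1), the $u_i$ have positive scalar products and a common norm $R\ge\sqrt{n/q}\ge50x$. Put $\epsilon=R/25\ge2x$. With probability at least $1-\delta$, every $Z_k-Z_{k-1}$ with $k\le N$ is within $\epsilon$ of $v_{J_k}$.

Write $Z_1-v_{n+1}=A+A'$ with $A,A'$ independent and of the same law. Set
$$\kappa=\mathbb P\big(\operatorname{dist}(A+A',U)\le\epsilon\big),\qquad\beta=\mathbb P\big(\operatorname{dist}(A+A',U\cup\{0\})>\epsilon\big).$$
Independence of the increments of $Z$ gives $(1-\beta)^N\ge1-\delta$, so $\beta\le2\delta/N\le q^2/200$. The number of $k\le N$ with $J_k\le n$ is binomial with parameters $N,q$. By the Cauchy–Schwarz inequality,
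$$N\kappa\ge Nq-\sqrt{\delta(Nq+N^2q^2)}\ge Nq/2.\tag{8}$$

Next, $\mathbb P(|A+A'|\le\epsilon)\ge1-q-\delta\ge0.8$. By Fubini's theorem there is a point $y$ with $\mathbb P(|A-y|\le\epsilon)\ge0.8$. The events $|A-y|\le\epsilon$, $|A'-y|\le\epsilon$ and $|A+A'|\le\epsilon$ must intersect, so $2|y|\le3\epsilon$. Hence $\mathbb P(|A|\le3\epsilon)\ge0.8$.

Let $\beta_1=\mathbb P(\operatorname{dist}(A,U)\le4\epsilon)$ and $\beta_2=\mathbb P(\operatorname{dist}(A,U\cup\{0\})>4\epsilon)$. If both $A$ and $A'$ are within $4\epsilon$ of $U$, then $|A+A'|\ge\sqrt2R-8\epsilon>R+\epsilon$. Thus $\beta_1^2\le\beta$. Intersecting the second event with $\{|A'|\le3\epsilon\}$ gives $0.8\beta_2\le\beta$.

Finally, if $A+A'$ is within $\epsilon$ of $U$, then $A$ or $A'$ has norm larger than $4\epsilon$. Hence
$$\kappa\le2(\beta_1+\beta_2)\le5\sqrt\beta<q/2,$$
which contradicts (8). ∎

It follows that the optimal uniform error in $L^m$ has order $\sqrt n\,N^{1/4}$ for $1\le m\le4$. For $m>4$, letting $x\to\infty$ shows that no uniform bound exists, even when $n=N=1$.

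## V. Approximation at a fixed time

Let $\mathcal D(U,V)$ be the quadratic Wasserstein distance, that is, the infimum of $\|U-V\|_2$ over all couplings. We begin with a bound adapted to each $X$.

**Proposition 6.** – *For every obtuse $X$ and every $N$,*
$$\mathcal D(W_N,Z^X_N)^2\le C\sum_{i=1}^n\min\Big(\frac1{p_i},\sqrt{\frac{Ns_i}{r_i}}\Big)\le C\min\big(n^{4/3}N^{1/3},\,n\sqrt N\big).$$

**Proof**

If $p\rho\le1$ we use the clock rule. Then $N\alpha^2\le Ns\alpha=p\rho^2\le\rho$. So (4) and Lemma 2 give $\mathbb E|w_N-z(N)|^2\le C\rho$.

Otherwise we work given $(\chi_k)$, and put $x=\sum_k\chi_k$. By (G), $w_N$ and $z(N)$ are within squared distance $C/p$ of centered Gaussian variables with variances $x/r$ and $N$. The squared distance between these two is $(\sqrt x-\sqrt{rN})^2/r$, whose mean is at most $C/r\le C/p$ by (5). Any coupling of the terminal values extends to a rule. This proves the first inequality.

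Each minimum is at most $\sqrt{N/r}$, and also at most $p^{-1/3}\rho^{2/3}\le(Nn/r)^{1/3}$. We conclude by (3). ∎

Lattice supports are a known obstruction to Gaussian approximation ([Zha], [FSW]). Here the competing law may itself live on a lattice. The next lemma shows that the two lattices must then nearly coincide in most directions. Let $M_i$ be the number of $k\le N$ with $J_k=i$.

**Lemma 7.** – *There is an absolute $\varepsilon_0>0$ with the following property. Let $p_1=\dots=p_n=p\le1/(100n)$. Let $Z$ be a noise without Brownian coordinate, coupled with $W$ so that*
$$\mathcal E=\mathbb E|W_N-Z_N|^2\le\varepsilon_0\,n\min(1/p,N).$$
*Then there is a set $\mathcal I\subset\{1,\dots,n\}$ with at least $0.9n$ elements, and for $i\in\mathcal I$ there are signs $\varsigma_i$ and independent Poisson variables $\Pi_i$ with means $\lambda_i$, such that*
$$\lambda_i\ge Np\Big(1-p-C\sqrt{\mathcal E/(nN)}\Big),\qquad\sum_{i\in\mathcal I}\mathbb E\big|M_i-Np-\varsigma_i(\Pi_i-\lambda_i)\big|\le Cp\,\mathcal E .$$

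**Proof**

Put $\theta_i=pv_i$ for $i\le n$. By (1), $\langle\theta_i,W_N\rangle=M_i-Np$. The Gram matrix $(p\delta_{ij}-p^2)$ of the $\theta_i$ has its eigenvalues in $[0.99p,p]$.

Write $Z=\sum_jY^{a_j}f_j$ and $\eta_j=f_j/a_j$. Then $\langle\eta_j,Z_N\rangle=\Pi_j-\lambda_j$, where the $\Pi_j$ are independent Poisson variables with means $\lambda_j=N|\eta_j|^2$. Let $L$ and $L'$ be the lattices generated by the $\theta_i$ and by the $\eta_j$.

For $y=\sum t_i\theta_i=\sum t'_j\eta_j$ we have
$$\big|\mathbb Ee^{2\pi\mathrm i\langle y,X\rangle}\big|^2\le1-2(1-np)\,p\sum_i(1-\cos2\pi t_i),$$
$$\big|\mathbb Ee^{2\pi\mathrm i\langle y,Z_N\rangle}\big|=\exp\Big(-N\sum_j|\eta_j|^2(1-\cos2\pi t'_j)\Big).$$
Since $1-\cos2\pi t\ge8\operatorname{dist}(t,\mathbb Z)^2$, it follows that
$$\big|\mathbb Ee^{2\pi\mathrm i\langle y,W_N\rangle}\big|\le e^{-N\operatorname{dist}(y,L)^2},\qquad\big|\mathbb Ee^{2\pi\mathrm i\langle y,Z_N\rangle}\big|\le e^{-N\operatorname{dist}(y,L')^2}.$$
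On the other hand, if $U$ takes its values in a translate of $\mathbb Z$, then $1-|\mathbb Ee^{2\pi\mathrm iV}|\le2\pi^2\mathbb E(U-V)^2$. Put $\Delta=W_N-Z_N$ and $\mathcal E_j=\mathbb E\langle f_j,\Delta\rangle^2$. We obtain
$$\min\big(1,N\operatorname{dist}(\theta_i,L')^2\big)\le C\,\mathbb E\langle\theta_i,\Delta\rangle^2,\tag{9}$$
$$\min\big(1,N\operatorname{dist}(\eta_j,L)^2\big)\le C|\eta_j|^2\mathcal E_j.\tag{10}$$

The right-hand sides of (9) add up to at most $Cp\mathcal E$. For small $\varepsilon_0$, all but $0.01n$ of the $\theta_i$ are therefore within $0.1\sqrt p$ of $L'$. Call $j$ *short* if $|\eta_j|\le1.1\sqrt p$, and let $F$ be the span of the short $\eta_j$. Every vector of $L'$ with norm at most $1.1\sqrt p$ lies in $F$. Hence
$$0.99\,p\operatorname{codim}F\le\sum_i\operatorname{dist}(\theta_i,F)^2\le0.02\,np .$$
So at least $0.95n$ indices are short. At least $0.9n$ indices are short and satisfy $\mathcal E_j\le20\mathcal E/n$.

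For such a $j$ and small $\varepsilon_0$, the right-hand side of (10) is less than 1. Thus
$$\operatorname{dist}(\eta_j,L)^2\le C|\eta_j|^2\mathcal E_j/N\le\delta^2|\eta_j|^2,\qquad\text{where }\ \delta=C\sqrt{\mathcal E/(nN)}\le0.1.\tag{11}$$
The point of $L$ nearest to $\eta_j$ is nonzero, and its squared norm is less than $1.98p$. It is therefore some $\pm\theta_i$. Since the $\eta_j$ are orthogonal, distinct $j$ give distinct $i$. After renumbering the $\eta_j$, we obtain the set $\mathcal I$ and signs with $|\theta_i-\varsigma_i\eta_i|\le\delta|\eta_i|$. As $|\theta_i|^2=p(1-p)$, the bound on $\lambda_i$ follows.

Finally, by (11) the variable
$$\Gamma_i=M_i-Np-\varsigma_i(\Pi_i-\lambda_i)=\langle\theta_i-\varsigma_i\eta_i,W_N\rangle+\varsigma_i\langle\eta_i,\Delta\rangle$$
satisfies $\mathbb E\Gamma_i^2\le Cp\mathcal E_i$. It is centered, and it differs from an independent copy $\Gamma'_i$ by an integer. So
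$$\mathbb E|\Gamma_i|\le\mathbb E|\Gamma_i-\Gamma'_i|\le\mathbb E(\Gamma_i-\Gamma'_i)^2\le Cp\mathcal E_i .$$
Summing over $\mathcal I$ ends the proof. ∎

**Theorem 8.** – *Let $X$ range over the obtuse random variables of $\mathbb R^n$, and $Z$ over the noises. For all $N\ge1$,*
$$\sup_X\inf_Z\mathcal D(W_N,Z_N)^2\asymp\begin{cases}N^{1/4}&\text{if }n=1,\\ \min\big(n^{4/3}N^{1/3},\,n\sqrt N\big)&\text{if }n\ge2.\end{cases}$$

**Proof**

In the lower bounds we may exclude Brownian coordinates, because $\mathcal D(Y^a_N,Y^0_N)\to0$ as $a\to0$.

*The case $n\ge2$.* The upper bound is Proposition 6. For the lower bound take
$$m=\min(n,\sqrt N),\qquad q=\tfrac1{100}(m^2/N)^{1/3},\qquad p_1=\dots=p_n=p=q/n .$$
The announced order is that of $m/p$. Suppose that some coupling has $\mathcal E\le\varepsilon m/p$, with $\varepsilon$ a small absolute constant. Then $p\mathcal E\le\varepsilon n$ and $\mathcal E/(nN)\le C\varepsilon q^2$, so Lemma 7 applies. Put
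$$U=\sum_{\mathcal I}(M_i-Np),\qquad V=\sum_{\mathcal I}\varsigma_i(\Pi_i-\lambda_i),\qquad\lambda=\sum_{\mathcal I}\lambda_i,\qquad q'=p\,|\mathcal I| .$$
Then $\mathbb E|U-V|\le C\varepsilon m$, and $U$ is a centered binomial variable with parameters $N,q'$. As $n\ge2$, we have $|\mathcal I|\ge2$, that is, $p\le q'/2$. Consequently
$$\lambda-Nq'(1-q')\ge Nq'\big(q'/2-C\sqrt\varepsilon\,q\big)\ge Nq^2/4 .$$

Choose $t\in(0,\pi/2)$ such that $y=1-\cos t$ equals $1/(1600Nq)$, which is at most $1/16$. Then $\log|\mathbb Ee^{\mathrm itV}|=-\lambda y$, whereas
$$\log|\mathbb Ee^{\mathrm itU}|=\tfrac N2\log\big(1-2q'(1-q')y\big)\ge-Nq'(1-q')y-2Nq^2y^2\ge-1 .$$
The second logarithm exceeds the first by at least $Nq^2y/8=q/12800$. It follows that
$$cq\le|\mathbb Ee^{\mathrm itU}|-|\mathbb Ee^{\mathrm itV}|\le t\,\mathbb E|U-V|\le C\varepsilon m/\sqrt{Nq}\le C\varepsilon q .$$
This is impossible for small $\varepsilon$.

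*The lower bound for $n=1$.* For fixed $N$ and $X$, the function $a\mapsto\mathcal D(W_N,Y^a_N)$ is continuous and positive. It stays away from 0 at infinity, where $Y^a_N\to0$ in probability. So we may assume that $N$ is large.

Take $p=1/(2\sqrt N)$, $\lambda_0=Np(1-p)=Np-1/4$ and $t=\lambda_0^{-1/2}\asymp N^{-1/4}$. Suppose that $\mathcal E\le\varepsilon N^{1/4}$. Lemma 7 gives $U=M_1-Np$ and $V=\varsigma(\Pi-\lambda)$ with $\mathbb E|U-V|\le C\varepsilon t$. With $\psi(t)=e^{\mathrm it}-1-\mathrm it$, we have
$$\mathbb Ee^{\mathrm itU}=\exp\big(\lambda_0\psi(t)+O(t^3)\big),\qquad\mathbb Ee^{\mathrm itV}=\exp\big(\lambda\psi(\varsigma t)\big).$$
The first quantity is bounded away from 0, so
$$\exp\big(\lambda\psi(\varsigma t)-\lambda_0\psi(t)\big)=1+O(\varepsilon t^2+t^3).$$
Taking moduli gives $|\lambda-\lambda_0|\le C(\varepsilon+t)\le1/8$. If $\varsigma=-1$, the argument of the left-hand side is asymptotic to $t/3$, which is impossible. So $\varsigma=1$. But $Np-\lambda\in[1/8,3/8]$, and hence $|U-V|\ge1/8$ everywhere. This is a contradiction.

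*The upper bound for $n=1$.* By Proposition 6 we may assume that $N$ is large and that $N^{-1/2}<p<N^{-1/4}$, where $p=p_1$. We use a translated Poisson law, a standard device in total variation estimates (see [B-C]). Put $\lambda_0=Np(1-p)$, $\ell=[Np^2]$ and $\lambda=Np-\ell\in[\lambda_0,\lambda_0+1)$.

For an integer $k$ write $x=k-\lambda$ and $y=x/\sqrt\lambda$. Let $\mu$ be the law of $M_1-\ell$ and $\nu$ the Poisson law with mean $\lambda$, both conditioned on $|y|\le\log N$. By Bernstein's inequality, the conditioning moves each law by $O(1/N)$ in the distance $\mathcal D$. On this range, Stirling's formula gives $\nu(k)\asymp\lambda^{-1/2}e^{-y^2/2}$. The ratio $g=\mu/\nu$ satisfies
$$\frac{g(k+1)}{g(k)}=\Big(1-\frac x{N(1-p)}\Big)\frac{1+(x+1)/\lambda}{1+(x+1)/(Np)} .$$
Since $0\le1/\lambda-1/(Np)\le p/\lambda$, the logarithm of this quotient is
$$x(1/\lambda-1/\lambda_0)+O\big(p(1+y^2)/\lambda\big).$$
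Put $\kappa=\lambda^{-1/2}+p\le CN^{-1/4}$. Summing from $[\lambda]$ to $k$, and using $\sum g\nu=1$, we get
$$g(k)=1+O\big(\kappa\lambda^{-1/2}(1+|y|^3)\big).$$

Now sum $\mu-\nu$ over the right tail if $y\ge0$, and over the left tail otherwise. This shows that the two distribution functions differ at $k$ by at most $C\kappa(1+|y|^3)\nu(k)$. When $k$ and $k+1$ are in the range, this is less than $\min(\nu(k),\nu(k+1))$. So the monotone coupling moves each point by at most 1. Its quadratic cost then equals its linear cost, which is at most $C\kappa$.

We have thus coupled $U=M_1-Np$ with a centered Poisson variable $V$ of variance $\lambda$, with $\mathbb E(U-V)^2\le C\kappa$. Up to a common sign, $W_N=U\sqrt{N/\lambda_0}$, and $V\sqrt{N/\lambda}$ is the value at time $N$ of a noise. Their mean square distance is at most $C\kappa/p+CN/\lambda_0^2\le CN^{1/4}$. ∎

## VI. Convergence to a given normal martingale

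We now return to the setting of [A-P], where the dimension and the limit are prescribed. Let $S$ be a doubly symmetric tensor on $\mathbb R^n$, and let $Z^S$ be its noise.

**Theorem 9.** – *i) For each $t>0$ there is a constant $K=K(S,t)$ with the following property. For every $h\in(0,1]$ and every obtuse $X$, with tensor $T$, there is a coupling such that*
$$\mathbb E\max_{kh\le t}\big|\sqrt h\,W_k-Z^S_{kh}\big|^2\le K\big(\sqrt h+\|\sqrt h\,T-S\|\big).$$

*ii) Let $X$ depend on $h$, with tensor $T_h$. As $h\to0$, the following assertions are equivalent.*

*a) $\sqrt h\,T_h$ converges to $S$.*

*b) The process $(\sqrt h\,W_{[t/h]})_{t\ge0}$ converges in law to $Z^S$ in the Skorokhod topology.*

*c) $\sqrt h\,W_{[t/h]}$ converges in law to $Z^S_t$ for every $t>0$.*

*d) The same holds for one $t>0$.*

**Proof**

i) The noise $Z'_t=\sqrt h\,Z^X_{t/h}$ has tensor $S'=\sqrt h\,S^X=\sum_ja'_je_j^{\otimes3}$. By Theorem 4, the mean square maximal error between the rescaled walk and $Z'$ is at most $Cn\sqrt{th}$. By Proposition 1,
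$$\epsilon:=\|S'-S\|\le\|\sqrt h\,T-S\|+C_n\sqrt h .$$
It suffices to couple $Z'$ and $Z^S$ on $[0,t]$ with mean square maximal error at most $K\epsilon$. Any coupling has error at most $Cnt$, so we may assume that $\epsilon$ is small.

Write $S=\sum_ja_jf_j^{\otimes3}$. Choose $y$ such that the numbers $a_j\langle f_j,y\rangle$, for $a_j\ne0$, are distinct and nonzero. They are simple eigenvalues of the symmetric matrix $S(y)$, while $S'(y)$ is diagonal in the basis $(e_j)$. After permuting the pairs $(e_j,a'_j)$ and changing their signs, we therefore have $|e_j-f_j|\le K\epsilon$ whenever $a_j\neq0$. The remaining $f_j$ may be any orthonormal basis of the Brownian subspace, and we choose them to satisfy the same bound. Evaluating the two tensors on these bases gives $|a_j-a'_j|\le K\epsilon$.

It remains to couple $Y^{a_j}$ with $Y^{a'_j}$, independently for each $j$. If $a_j\ne0$, realize one of the two Poisson processes as the other plus an independent one, of rate at most $K\epsilon$. Doob's inequality gives the required bound.

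If $a_j=0$, apply (S) with $m=4$ and bound the fourth moments of the oscillations on unit intervals. This gives a Brownian motion $B$ with $\mathbb E\sup_{u\le N'}|P(u)-u-B_u|^4\le CN'$. Take $N'=\lceil t/a_j'^2\rceil$ and rescale. The mean square error is at most $K|a'_j|\le K\epsilon$.

ii) The paths $t\mapsto Z^S_{h[t/h]}$ converge to those of $Z^S$ in the Skorokhod topology. So a) implies b), by i). As $Z^S$ has no fixed discontinuity, b) implies c), and c) implies d).

Assume d). By Theorem 4, $Z'_t$ also converges in law to $Z^S_t$. From any sequence $h\to0$, extract a subsequence along which the basis $(e_j)$ converges and each $a'_j=\sqrt{h/p_j}$ converges in $[0,\infty]$. An infinite limit would force a coordinate of $Z^S_t$ to vanish, which is impossible. Hence $S'$ converges to the tensor of a noise which has the law of $Z^S$ at time $t$. Third moments identify this tensor as $S$. Proposition 1 then gives a). ∎

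## VII. Some examples in dimension 2

Take $n=2$, $h=1/N$ and $p_1=p_2=p\le1/3$. Proposition 6 gives
$$\mathcal D\big(\sqrt h\,W_N,\sqrt h\,Z^X_N\big)^2\le C\min\big(h/p,\sqrt{hp}\,\big).$$

If $p$ is constant, the limit is a planar Brownian motion. If $p=h$, as in the last example of [A-P], the noise consists of two independent compensated Poisson processes. In both cases the distance above is $O(h^{1/2})$.

The hardest cases lie between these two. If $p=(4h)^{1/3}/200$, the proof of Theorem 8 shows that the rescaled walk stays at distance at least $ch^{1/3}$ from every noise at time 1. If $p=\sqrt h/20$, the distance at time 1 is $O(h^{3/8})$. Yet by the proof of Theorem 5, in any coupling with a Lévy process, the trajectories differ by at least $ch^{1/4}$ at some grid time, with probability at least $c$.

Finally, take $p=h\,(2+\sin(1/h))$ for small $h$. The rescaled tensors have no limit, so the convergence theorems of [A-P], [Tav] and [ADP] do not apply to this family. Theorem 4 still places each rescaled walk, at the grid times of $[0,1]$, within $Ch^{1/4}$ in $L^4$ of two independent normalized compensated Poisson processes of intensity $2+\sin(1/h)$.
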